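\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\spec}{spec}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ag}{\mathfrak a_g}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathcal F}
\newcommand{\pp}{\mathbf p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The possible spectra of maximal cofinitary groups}
\author{Claude}
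\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and T\"ornquist showed, by a template iteration over a model of CH, that the least size $\ag$ of a maximal cofinitary group can have countable cofinality. We determine the possibilities for the set of all sizes of such groups. Over any ground model, a set of cardinals $\geq\cc$ is this set in some ccc extension if and only if it is closed under singular limits and has a largest element $\chi=\chi^{\aleph_0}$. In particular $\ag$ can be made equal to any cardinal $\lambda\geq\cc$. The restriction to cardinals $\geq\cc$ cannot be removed: under $\mathrm{MA}+\cc>\aleph_\omega$, no cardinal preserving forcing gives $\ag=\aleph_\omega$. The same results hold for $\mathfrak a_p$ and $\mathfrak a_e$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Br03}, Brendle used the template iterations of Shelah \cite{Sh700} to make the almost disjointness number $\mathfrak a$ singular of countable cofinality. Fischer and T\"ornquist \cite{FT} carried this over to groups. A subgroup of the symmetric group $S_\infty$ is \emph{cofinitary} if only its identity has infinitely many fixed points. We write $\spec(\ag)$ for the set of cardinalities of maximal cofinitary groups, and $\ag$ for its minimum. The main theorem of \cite{FT} says that under CH, for singular $\lambda$ of countable cofinality, some ccc forcing makes $\ag=\lambda$. (The construction there also takes $\kappa^{\aleph_0}<\lambda$ for all $\kappa<\lambda$.)

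The whole spectrum had earlier been prescribed by Brendle, Spinas and Zhang \cite{BSZ}, following the work of Blass \cite{Bl93} on mad families; see also \cite{Fi15}. They assume GCH and realize each closed set $C$ of uncountable cardinals which contains $\aleph_1$, all uncountable cardinals $\leq|C|$, and the successors of its members of countable cofinality. We replace both results by a necessary and sufficient condition.

\begin{theorem}\label{main1}
Let $C$ be a nonempty set of cardinals with $\min C\geq\cc$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\spec(\ag)=C$ in some ccc generic extension.
\item $\spec(\ag)=C$ in some cardinal preserving generic extension.
\item $C$ has a largest element $\chi$, $\chi^{\aleph_0}=\chi$, and $C$ contains every singular cardinal $\mu$ with $\mu=\sup(C\cap\mu)$.
\end{enumerate}
\end{theorem}

Under CH the assumption on $\min C$ only says that the members of $C$ are uncountable, so the theorem lists all possible spectra. For example, over a model of GCH one can force $\spec(\ag)=\{\aleph_\omega,\aleph_{\omega+2}\}$. For $\ag$ itself we get the best possible assumption on the size of the continuum.

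\begin{theorem}\label{main2}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}[(1)]
\item If $\cc\leq\lambda$, then $\ag=\lambda$ in some ccc generic extension.
\item Suppose $\cf\lambda=\omega$ and $\mathrm{MA}+\cc>\lambda$ holds. If there is no weakly inaccessible cardinal below $\lambda$, then $\ag\neq\lambda$ in every cardinal preserving generic extension. If instead $V$ is a ccc extension of $L$, then $\ag\neq\lambda$ in every ccc generic extension.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main1} uses no template. We add mad families of the sizes in $C$ as Hechler did \cite{He72}, and convert them into groups in the extension. At the same time we give $\nonM$, the least size of a nonmeager set, a value $\theta\leq\min C$. This is done by adding random reals together with reals which are Cohen over only some of them, an idea taken from Brendle's shattered iterations \cite{Br23}. Our forcing is defined directly, as an algebra of events modulo those which are null for a generic measure.

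Two kinds of cardinals resist the usual isomorphism of names argument. One is $\theta$, when $\theta<\min C$. Here we simulate a whole countable part of the forcing with one random real and some Cohen-like choices. The other is a cardinal such as $\lambda^+$, where $\lambda\in C$ has countable cofinality, so that countable supports need not form a $\Delta$-system. Shelah and Spinas \cite{ShSp} treated this case for mad families, but Schembecker \cite{Sch26} found a gap in their argument. He showed that under GCH the required isomorphisms need not exist, and recovered the conclusion from a failure of SCH. We choose the support of the new name generically and compare names along maps which are not injective.

Let $\spec(\mathfrak a_p)$, $\spec(\mathfrak a_e)$ and $\spec(\mathfrak a)$ be the sets of sizes of maximal eventually different families of permutations, of maximal eventually different families of functions, and of infinite mad families.

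\begin{theorem}\label{main3}
Theorems \ref{main1} and \ref{main2} also hold for $\mathfrak a_p$ and $\mathfrak a_e$, with the same forcing. If CH holds, $\min C=\aleph_1$ and $C$ satisfies (3) of Theorem \ref{main1}, then this forcing also gives $\spec(\mathfrak a)=C$.
\end{theorem}

{\it Organization of the paper.} In \S2 we construct maximal cofinitary groups from covers of the reals. In \S3 we define the forcing and prove its general properties. In \S4 we choose its parameters and show that the members of $C$ enter the spectrum. In \S5 we exclude all other cardinals and prove Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in \S6 and \S7.

\section{Maximal cofinitary groups from $G_\delta$ covers}

The following notion is a variant of the $\mathbf\Pi^0_2$-characteristics of \cite{Bl93}.

\begin{definition}
A \emph{$\kappa$-fence} in a Polish space $Z$ is a pair $(X,\mathcal G)$, where $X\subseteq Z$ has size $\kappa$ and $\mathcal G$ is a cover of $Z$ by $\kappa$ many $G_\delta$ sets, each containing at most one point of $X$. By default $Z=2^\omega$.
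\end{definition}

For infinite $\kappa$, a fence in any zero-dimensional Polish space gives one in $2^\omega$: embed the space as a $G_\delta$ set and cover the rest by countably many closed sets. An infinite mad family $X$ gives an $|X|$-fence, by the sets $\{y:|y\cap a|=\aleph_0\}$ for $a\in X$ and the singletons of finite sets.

\begin{prop}\label{p.fence}
For every cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa\in\spec(\ag)$;
\item $\kappa\in\spec(\mathfrak a_p)$;
\item $\kappa\in\spec(\mathfrak a_e)$;
\item $\kappa\geq\nonM$ and there is a $\kappa$-fence.
\end{enumerate}
\end{prop}

We first check that each of (1)--(3) implies (4). It is known that $\nonM\leq\ag,\mathfrak a_p$ \cite{BSZ} and $\nonM\leq\mathfrak a_e$ \cite[\S2.4]{BJ}. A maximal eventually different family $X$ in $S_\infty$ or $\omega^\omega$ forms a fence with the sets $\{h:|h\cap g|=\aleph_0\}$, $g\in X$. Let $X$ be a maximal cofinitary group. For $w\in X*\mathbb Z$, let $w(h)$ be the result of substituting $h\in S_\infty$ for the generator of $\mathbb Z$. The set of $h$ such that $w(h)$ is not the identity and has infinitely many fixed points is $G_\delta$ and disjoint from $X$. By maximality, these sets and the singletons of $X$ cover $S_\infty$.

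For the converse, fix a $\kappa$-fence $(X,\mathcal G)$ with $\kappa\geq\nonM$. We shall modify an action of a free group on a sequence of finite quotients. This kind of surgery is due to Horowitz and Shelah \cite{HS}; see also \cite{MS}.

By residual finiteness, choose finite quotients $K_n$ of the free groups on the sets $2^n$ such that no nontrivial word of length $\leq n$ is trivial in $K_n$, restriction of letters induces maps $K_{n+1}\to K_n$, and $|K_n|>\sum_{m<n}|K_m|$. Let $K$ be their inverse limit, and write $z|n$ for the image of $z$ in $K_n$. Then $2^\omega$ is a compact subset of $K$ which freely generates a subgroup. The group $K$ acts by left multiplication on the disjoint union $\Omega=\bigsqcup_nK_n$, which we identify with $\omega$. Points of $K_n$ are said to be of \emph{level} $n$.

\begin{lemma}\label{l.hit}
For every $\tau\in\prod_kK_k$ there is a family $\mathcal S$ of at most $\kappa$ subsets of $\omega$ such that
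\begin{enumerate}[(1)]
\item every infinite $N\subseteq\omega$ has infinite intersection with some $S\in\mathcal S$;
\item for each $S\in\mathcal S$ there is $v_S\in\la X\ra$ such that every other $v\in\la X\ra$ satisfies $v|k\neq\tau_k$ for almost all $k\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\sigma$-compact sets $X\cup(2^\omega\setminus G)$, $G\in\mathcal G$, have intersection $X$. They generate $\sigma$-compact subgroups whose intersection is $\la X\ra$, by freeness. So $K$ is covered by $\kappa$ many $G_\delta$ sets, each containing at most one element of $\la X\ra$. Write such a set $G$ as the intersection of open sets $K=U_0\supseteq U_1\supseteq\cdots$. Let $d(k)$ be the largest $m\leq k$ with $\{z:z|k=\tau_k\}\subseteq U_m$, and put
$$S(G,f)=\{k:k\leq f(d(k))\}.$$
Here $f$ ranges over an unbounded family of increasing functions of size $\mathfrak b\leq\kappa$. On $S(G,f)$ the function $d$ is finite-to-one. So if $v|k=\tau_k$ for infinitely many $k\in S(G,f)$, then $v\in G$. This gives (2).

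Given $N$, choose $z_k$ with $z_k|k=\tau_k$, and take $G$ containing a cluster point of $\la z_k:k\in N\ra$. There are then $k_m\in N$ with $d(k_m)\geq m$. Some $f$ satisfies $k_m\leq f(m)$ for infinitely many $m$, and these $k_m$ lie in $S(G,f)$.
\end{proof}

An \emph{arrow} with \emph{source} $n$ and \emph{target} $m\geq n$ is a pair $(a,b)\in K_n\times K_m$. For $k\leq n$, its \emph{trace} in $K_k$ is the image of $ba^{-1}$ if $m=n$, and the identity otherwise. Recursively choose pairwise disjoint intervals $J_s\subseteq\omega\setminus|s|$ of length $2^{|s|}|K_{|s|}|$, for $s\in\omega^{<\omega}$, and enumerations $\la g_{s,j}:j\in\omega\ra$ of all functions assigning to each $n\in J_s$ an arrow with source $n$. We require that $J_{s^\frown j}$ lie above all targets in $g_{s,j}$. By the pigeonhole principle, $g_{s,j}$ has $2^{|s|}$ arrows with a common trace $\tau_{s,j}\in K_{|s|}$. Index them as $e_{s,j}(\eta)$, $\eta\in2^{|s|}$. For $p\in\omega^\omega$ and $x\in2^\omega$ put
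$$\tau^p_k=\tau_{p\rest k,p(k)},\qquad e^p_k(x)=e_{p\rest k,p(k)}(x\rest k).$$

Fix a nonmeager $Q\subseteq\omega^\omega$ of size $\leq\kappa$, and let $\mathcal S_p$ be given by Lemma \ref{l.hit} for $\tau^p$. Choose distinct $x(p,S,i)\in X$ for $p\in Q$, $S\in\mathcal S_p$ and $i\in\omega$. The \emph{patch} of $x=x(p,S,i)$ consists of the arrows $(a,b)=e^p_k(x)$ with $k\in S$ and $b\neq v_Sa$. All other $x\in X$ have the empty patch. By construction:
\begin{enumerate}[(P1)]
\item Of any two arrows in one patch, one has its target below the source of the other. A patch has at most one source in each $J_s$.
\item The patches of distinct elements of $X$ have only finitely many sources in common.
\item For $v\in\la X\ra$, a patch has only finitely many arrows of the form $(a,va)$.
\end{enumerate}
For (P3), note that if $e^p_k(x)=(a,va)$ is in the patch, then $v\neq v_S$ and $v|k=\tau^p_k$. Define a permutation $\hat x$ of $\Omega$ by
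$$\hat x(a)=b,\qquad\hat x(x^{-1}b)=xa$$
for all $(a,b)$ in the patch of $x$, and $\hat x(c)=xc$ elsewhere. Extend $x\mapsto\hat x$ to a homomorphism $v\mapsto\hat v$ on the free group $\la X\ra$.

\begin{lemma}\label{l.cofin}
If $v\neq1$, then $\hat v$ has finitely many fixed points.
\end{lemma}
\begin{proof}
Let $\ell$ be the length of $v$ and $Y$ its set of letters. Consider the locally finite multigraph on $\Omega$ with an edge from $c$ to $\hat x(c)$ for each $c\in\Omega$ and $x\in Y$. Call this edge \emph{new} if $\hat x(c)\neq xc$. Every fixed point of $\hat v$ is within distance $\ell$ of a cycle of length $\leq\ell$. So it suffices to bound the least level $n$ of such a cycle.

If $n$ is large, the Cayley graph of $K_n$ with respect to $Y$ has no cycle of length $\leq\ell$. Our cycle therefore uses a new edge coming from an arrow $(a,b)$ with source $n$, in the patch of some $x\in Y$. By (P2) and (P3), for large $n$ there is only one such $x$, and $b\neq wa$ for all words $w$ over $Y$ of length $\leq\ell+2$. The two new edges are $a\to b$ and $x^{-1}b\to xa$, and their four endpoints are distinct.

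Leave a new edge of the cycle through $a$ or $xa$, and continue until the next new edge. This is a path of length $<\ell$ in the Cayley graph, so it cannot end at $b$ or $x^{-1}b$. Hence it joins $a$ and $xa$. Together with the deleted edge $a\to xa$ it forms a cycle of length $\leq\ell$ in the Cayley graph, a contradiction.
\end{proof}

\begin{lemma}\label{l.max}
Every permutation $h$ of $\Omega$ agrees infinitely often with some $\hat v$.
\end{lemma}
\begin{proof}
By the growth of $|K_n|$ there is an arrow $(a_n,h(a_n))$ with source $n$ for each $n$. Comeagerly many $p$ have infinitely many $k$ such that $g_{p\rest k,p(k)}$ consists of these arrows. Take such a $p\in Q$, and $S\in\mathcal S_p$ containing an infinite set $N$ of such $k$. Put $x_i=x(p,S,i)$. If, for some $i$, infinitely many $e^p_k(x_i)$ with $k\in N$ are in the patch of $x_i$, then $h\cap\hat x_i$ is infinite.

Otherwise let $\ell$ be the length of $v_S$. For almost all $k\in N$, the arrows $e^p_k(x_i)$, $i\leq3\ell$, give $3\ell+1$ levels $n\in J_{p\rest k}$ with $h(a_n)=v_Sa_n$. By (P1), a patch has at most one source and two targets in $J_{p\rest k}$. So one of these levels is untouched by the patches of the letters of $v_S$, and there $\hat v_S(a_n)=h(a_n)$.
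\end{proof}

\begin{proof}[Proof of Proposition \ref{p.fence}]
Lemmas \ref{l.cofin} and \ref{l.max} show that (4) implies (1) and (2). For (3) we work with functions $\omega\to2^{<\omega}$ and replace $K_n$, $K$, $\la X\ra$ by $2^n$, $2^\omega$, $X$. An arrow with source and target $n$ is now any pair $(n,b)$ with $b\in 2^{<\omega}$. Its trace in $2^k$ is $b\rest k$ if $|b|=n$, and the zero sequence otherwise. Define the patches as before, reading $v\rest n$ for $va$. Let $\hat x(n)=b$ if $(n,b)$ is in the patch of $x$, and $\hat x(n)=x\rest n$ if there is no such $b$. By (P2) and (P3) the functions $\hat x$ are eventually different. The proof of Lemma \ref{l.max}, with the arrows $(n,h(n))$, shows that they form a maximal family.
\end{proof}

\begin{corollary}\label{c.nec}
The set $\spec(\ag)$ has maximum $\cc$ and is closed under singular limits.
\end{corollary}
\begin{proof}
The singletons give a $\cc$-fence. Let $\mu$ be the supremum of $\kappa_i\in\spec(\ag)$, $i<\cf\mu\leq\kappa_0$, and take $\kappa_i$-fences $(X_i,\mathcal G_i)$. Let $x\mapsto i(x)$ map $X_0$ onto $\cf\mu$. The set $\bigcup_{x\in X_0}\{x\}\times X_{i(x)}$ forms a $\mu$-fence with the sets $\{x\}\times G$ for $x\in X_0$, $G\in\mathcal G_{i(x)}$, and $(G\setminus X_0)\times2^\omega$ for $G\in\mathcal G_0$.
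\end{proof}

\section{Forcing with generic measures}

\subsection{Patterns}
Let $\Gamma\leq2^\omega$ be the group of eventually zero sequences and $\Lambda=\Gamma\times\Gamma$, both with the discrete topology. We identify finite binary sequences with elements of $\Gamma$.

\begin{definition}
A \emph{pattern} $\pp$ consists of a countable set $H$ of \emph{points} with an equivalence relation, a countable set $R$ of \emph{bits}, and a countable set $J$ of \emph{choices}, each $j\in J$ having a \emph{memory} $R_j\subseteq R$. A \emph{strategy} $\sigma$ for $\pp$ consists of
\begin{enumerate}[(1)]
\item sets $a_\alpha\subseteq\omega$ for $\alpha\in H$;
\item for each pair of distinct equivalent points, $d_{\alpha\beta}\in\omega$ with $a_\alpha\cap a_\beta\subseteq d_{\alpha\beta}$;
\item for each $j\in J$, a continuous $\sigma_j:2^R\to\Lambda$ depending only on the bits in $R_j$.
\end{enumerate}
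\end{definition}

Each $\sigma_j$ ranges over a countable set, which we make discrete. The strategies then form a Polish space $\Sigma(\pp)$ in the product topology. An \emph{event} is a Borel subset $E$ of $(2^\omega)^H\times2^R\times\Lambda^J$. Let $P_\sigma(E)$ be the probability that
$$(\la a_\alpha:\alpha\in H\ra,\ r,\ \la\sigma_j(r):j\in J\ra)\in E$$
for uniformly random $r\in2^R$. This is a Borel function of $\sigma$. We call $E$ \emph{negligible} if $P_\sigma(E)=0$ for comeagerly many $\sigma$. The negligible events form a proper $\sigma$-ideal. It is invariant under flipping finitely many bits, since composing all $\sigma_j$ with the flip is a homeomorphism of $\Sigma(\pp)$.

A \emph{stem} $q$ of length $l$ consistently prescribes $a_\alpha\cap l$ for finitely many points, values $d_{\alpha\beta}\leq l$ for some pairs of these points, and finitely many functions $\sigma_j=q_j$. The corresponding sets $[q]$ of strategies form a base. We write $q'\leq q$ if $q'$ makes all prescriptions of $q$. We write $q\models P(E)\leq c$ if $P_\sigma(E)\leq c$ for comeagerly many $\sigma\in[q]$, and similarly for other statements. We often use the Baire category theorem in this form: if a countable disjunction of Borel statements holds on a nonmeager subset of $[q]$, then some $q'\leq q$ satisfies one of them.

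A \emph{subpattern} $\pp'$ is given by subsets $H',R',J'$ of $H,R,J$, with memories $R_j\cap R'$. Its events and stems are also events and stems of $\pp$. A \emph{section} of $\sigma\in\Sigma(\pp)$ is a strategy for $\pp'$ obtained by forgetting the other points and choices and fixing the bits outside $R'$.

\begin{lemma}\label{l.sub}
Let $\pp'$ be a subpattern of $\pp$.
\begin{enumerate}[(1)]
\item If $D\subseteq\Sigma(\pp')$ is comeager, then comeagerly many $\sigma\in\Sigma(\pp)$ have all their sections in $D$.
\item For a stem $q$ and an event $E$ of $\pp'$, the statement $q\models P(E)\leq c$ holds in $\pp'$ if and only if it holds in $\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $D$ is dense open. The functions prescribed by a stem of $\pp$ have only finitely many joint sections. Treat these one at a time, each time adding prescriptions about $\pp'$ which put that section into $D$. For points outside $H'$, prolong $a_\alpha$ by zeros. Every strategy obeying the resulting stem has all sections in $D$.

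(2) $P_\sigma(E)$ is the average of the probabilities of $E$ under the sections of $\sigma$. So by (1), statements $q\models P(E)\leq c$ and $q'\models P(E)>c$ pass from $\pp'$ to $\pp$. If the first fails in $\pp'$, then the second holds there for some $q'\leq q$.
\end{proof}

\subsection{The algebra}
Fix a family of sets $\FF$ and a set $I$ whose elements are of three kinds: \emph{labels}, \emph{points} and \emph{cells}. Each point has a label, and the points with a given label form a \emph{class}. Each cell $i$ has a \emph{sort} $(u_i,\la v_{i,k}:k\in\omega\ra)$, consisting of members of $\FF$ with $v_{i,k}\subseteq u_i$.

A \emph{support} is a countable $A\subseteq I$ containing the labels of its points. It determines a pattern $\pp(A)$. The points are those of $A$, and two are equivalent if they have the same label. The choices are the cells of $A$. The bits are the pairs $(i,k)$ with $i\in A$ a cell and $k\in\omega$, and
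$$R_j=\{(i,k):v_{i,k}\subseteq u_j\}.$$
Thus the memory of a cell contains all bits of all cells of its own sort. Write $r_i=\la r(i,k):k\in\omega\ra$. The \emph{value} of a point is $x_\alpha=a_\alpha$, the value of a label is $0$, and the value of a cell is
$$x_i=(c_i,z_i)=(0,r_i)+\sigma_i(r)\in\Gamma\times2^\omega.$$
An event is \emph{visible over $A$} if it is a Borel condition on $x\rest A$. By Lemma \ref{l.sub}, its negligibility does not depend on $A$.

\begin{definition}
$\BB$ is the Boolean algebra of all visible events, regarded as sets of possible values of $\la x_i:i\in I\ra$, modulo the negligible ones.
\end{definition}

A \emph{morphism} between supports is a map which preserves kinds and sorts and commutes with taking labels. Bijective morphisms preserve negligibility.

\subsection{Basic properties of the algebra}

\begin{lemma}\label{l.ccc}
$\BB$ is ccc.
\end{lemma}
\begin{proof}
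Let $E_\xi$, $\xi<\omega_1$, be non-negligible visible events. After thinning out, there are $\delta>0$, $k\in\omega$, a finite subgroup $\Lambda_0\leq\Lambda$ and stems $q_\xi\models P(E_\xi)>\delta$ of the same length, each prescribing at most $k$ functions, all with values in $\Lambda_0$. By the $\Delta$-system lemma we may assume that their prescriptions about points are jointly consistent.

Take an integer $N>|\Lambda_0|^k/\delta$ and a support $A$ for the first $N$ events and stems. For each cell $j$ whose function is prescribed by one of these stems, add to $\pp(A)$ finitely many new bits coding an element $t_j\in\Lambda_0$, and put them into the memory of $j$ only. Let $q$ prescribe $\sigma_j=t_j$ for these $j$, and make all prescriptions of the $N$ stems about points.

Fix $\xi<N$. Let $T$ be the measure preserving involution of the bit space which replaces $t_j$ by $t_j+(q_\xi)_j(r)$ whenever $(q_\xi)_j$ is defined. Composing all $\sigma_j$ with $T$ respects memories. It gives a homeomorphism $\sigma\mapsto\sigma T$ with $P_{\sigma T}(E_\xi)=P_\sigma(E_\xi)$. If $\sigma\in[q]$, then every section of $\sigma T$ in which these at most $k$ elements $t_j$ are zero lies in $[q_\xi]$. By Lemma \ref{l.sub}(1), $q\models P(E_\xi)\geq\delta|\Lambda_0|^{-k}$. By the choice of $N$, two of the events have non-negligible intersection.
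\end{proof}

So $\BB$ is complete, and countable suprema are given by unions. As for the measure algebra, it follows that every name for a real is equivalent to $f(x\rest A)$ for a support $A$ and a Borel function $f$, where $x$ now names the generic sequence of values. The Boolean value of a Borel statement about $x\rest A$ is the corresponding event.

The next lemma lets us identify coordinates. A stem \emph{mentions} the points and cells about which it prescribes something, and the cells on whose bits its functions depend. If a morphism $\pi$ is injective on these, then it transports the stem $q$ to a stem $\pi q$.

\begin{lemma}[Folding]\label{l.fold}
Let $A_0,A_1$ be supports, and let $\pi$ be a morphism of $A=A_0\cup A_1$ onto $A'$ which is injective on $A_0$ and on $A_1$. Let $W$ be the event $(f_0(x\rest A_0),f_1(x\rest A_1))\in O$, where $f_0,f_1$ are Borel and $O\subseteq2^\omega\times2^\omega$ is open. Let $W'$ be the event $x\circ\pi\in W$ over $A'$. Suppose $\pi$ is injective on the set $F$ mentioned by a stem $q$. If $q\models P(W)\leq\eps$, then $\pi q\models P(W')\leq\eps$.
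\end{lemma}
\begin{proof}
Suppose not. Writing $O$ as a union of rectangles, we get $W'=\bigcup_n(E^0_n\cap E^1_n)$ and $W=\bigcup_n(\bar E^0_n\cap\bar E^1_n)$. Here $E^e_n$ is visible over $\pi A_e$, and the bar denotes the copy over $A_e$. For each $\sigma$, the event $E^e_n$ can be approximated in $P_\sigma$-measure from the countable algebra generated by the events $k\in a_\alpha$, $c_i=\gamma$, $z_i(k)=1$ over $\pi A_e$. Hence there are $q'\leq\pi q$, $N\in\omega$, a rational $\eta>0$ and sets $D^e_n$ in these algebras such that
\begin{gather}
q'\models P(E^e_n\triangle D^e_n)\leq\eta\qquad(e<2,\ n<N),\label{e.approx}\\
q'\models P\Big(\bigcup_{n<N}(D^0_n\cap D^1_n)\Big)>\eps+2N\eta.\label{e.large}
\end{gather}
Extending $q'$, we may assume the following, for some $l$ and some finite set $F'\supseteq\pi F$ of points and cells. The stem $q'$ prescribes $a_\alpha\cap l$ and $\sigma_j$ for exactly the members of $F'$. Its functions depend only on the first $l$ bits of cells in $F'$. The $D^e_n$ depend only on the \emph{truncated values} $a_\alpha\cap l$ and $(c_j,z_j\rest l)$ of members of $F'$.

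For each cell $j\in A'$ choose a $\pi$-preimage $g(j)$, lying in $F$ if possible. Put $(r^g)_j=r_{g(j)}$. Define a stem $\bar q$ on the finite set $\pi^{-1}F'$ as follows. It prescribes for $a_\alpha\cap l$ what $q'$ prescribes for $a_{\pi\alpha}\cap l$. For equivalent $\alpha,\beta$ it prescribes for $d_{\alpha\beta}$ what $q'$ prescribes for $d_{\pi\alpha,\pi\beta}$, if anything. For a cell $i$,
$$\bar q_i(r)=q'_{\pi i}(r^g)+(0,(r_i+r_{g(\pi i)})\rest l).$$
This respects memories because $\pi$ preserves sorts, and $\bar q\leq q$ by the choice of $g$. Under $\bar q$ at $r$, each $i\in\pi^{-1}F'$ has the truncated value which $\pi i$ has under $q'$ at $r^g$. So \eqref{e.large} holds for $\bar q$ and the sets $\bar D^e_n$. We show that \eqref{e.approx} also holds for $\bar q$ and the barred sets. This gives $\bar q\models P(W)>\eps$, a contradiction.

Fix $e$. For each cell $j\in A'$ choose a preimage $h(j)$, lying in $A_e$ if possible. Then $\pi$ is injective on the support $A^*=A_e\cup\ran h$, and $\pi A^*$ contains all cells of $A'$. Let $q''$ be $q'$ without the prescriptions involving points outside $\pi A_e$. The projection from $[q']$ onto $[q'']\subseteq\Sigma(\pp(\pi A^*))$ is continuous and open, so $q''\models P(E^e_n\triangle D^e_n)\leq\eta$. Let $q^*$ be the copy of $q''$ on $A^*$. By Lemma \ref{l.sub}, $q^*\models P(\bar E^e_n\triangle\bar D^e_n)\leq\eta$ in $\pp(A)$.

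Let $T$ exchange the first $l$ bits of $g(j)$ with those of $h(j)$, for each cell $j\in F'$. Define a homeomorphism $\Phi$ of $\Sigma(\pp(A))$, changing nothing about points, by
$$(\Phi\sigma)_i(r)=\sigma_i(Tr)+(0,(Tr)_i+r_i).$$
The values under $\Phi\sigma$ at $r$ are the values under $\sigma$ at $Tr$, so $\Phi$ preserves the probabilities of visible events. If $\sigma\in[\bar q]$ and $i=h(j)$ with $j\in F'$, then the two correction terms cancel and $(\Phi\sigma)_i(r)=q'_j(r^h)$. Thus $\Phi[\bar q]\subseteq[q^*]$, as required.
\end{proof}

\section{The model}

In this section and the next, fix $C$ as in Theorem \ref{main1}(3), with $\min C\geq\cc$ and $\chi=\max C$.

\subsection{The parameters}
The family in the next lemma comes from a standard closure argument, used by Shelah to construct partial squares \cite{Sh351}.

\begin{lemma}\label{l.family}
Let $\nu>\aleph_1$ be regular. There is a cofinal $\FF\subseteq[\nu^+]^{<\nu}$ such that
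\begin{enumerate}[(1)]
\item $\FF$ is closed under finite intersections and well-founded under inclusion;
\item each $\gamma<\nu^+$ has at most $\nu$ subsets in $\FF$;
\item if $u\in\FF$ and $\xi<\nu^+$ has cofinality $\nu$, then $u\cap\xi\in\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix injections $e_\beta:\beta\to\nu$ for $\beta<\nu^+$. Let $\FF$ consist of all $u\in[\nu^+]^{<\nu}$ such that $u\cap\nu$ is an ordinal, $u$ is closed under suprema of $\omega$-sequences, and
$$\alpha\in u\iff e_\beta(\alpha)\in u\qquad\text{whenever }\alpha<\beta\in u.$$
Closing off in $\omega_1$ steps shows that $\FF$ is cofinal. Closure under intersections and (3) are clear.

Put $o(u)=\sup\{\beta+1:\beta\in u\}$. We claim that the pair $(u\cap\nu,o(u))$ determines $u$. Two sets with the same pair agree below each of their common elements. If they are nonempty, then either they have the same maximum, or $o(u)$ has uncountable cofinality and their intersection is unbounded in it. So they are equal. This gives (2). Both entries of the pair are monotone in $u$, so $\FF$ is well-founded.
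\end{proof}

If $\min C\leq\cc^{+++}$, let $\theta=\min C$ and $\FF=[\theta]^{\leq\aleph_0}$. Otherwise let $\nu=\cc^{++}$ and $\theta=\nu^+$, and take $\FF$ from Lemma \ref{l.family}. In both cases
$$\cc\leq\theta=\theta^{\aleph_0}=|\FF|\leq\min C.$$
Also, every countable subfamily of $\FF$ has an upper bound in $\FF$, and $\FF$ covers $\theta$ while no subfamily of size $<\theta$ does.

Let $I$ have $\chi$ cells of each of the $\theta$ possible sorts, one class of size $\kappa$ for each $\kappa\in C$, and $\chi$ further classes of size $\chi$. Let $\BB$ be the resulting algebra. Then $|\BB|\leq\chi^{\aleph_0}=\chi$, so $\BB$ forces $\cc\leq\chi$.

\subsection{Basic estimates}

\begin{lemma}\label{l.nonM}
$\BB$ forces $\nonM=\theta$.
\end{lemma}
\begin{proof}
Take fewer than $\theta$ names for elements of $2^\omega$. Choose $v\in\FF$ which is not contained in $u_j$ for any cell $j$ in their supports, and a cell $i$ with $v_{i,k}=v$ for all $k$. Under every strategy, $r_i$ is independent of each of the given reals $y$. So if $Z$ is a null, comeager, $\Gamma$-invariant Borel set, then $z_i+y\notin Z$ is forced. Thus all the given reals lie in the meager set $z_i+(2^\omega\setminus Z)$.

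For the other inequality, choose for each $u\in\FF$ a family of $\aleph_1$ pairwise disjoint injective sequences $\la i_n:n\in\omega\ra$ of cells with $u_{i_n}=u$. We claim that the $\theta$ reals $c=\la c_{i_n}:n\in\omega\ra$ form a nonmeager subset of $\Gamma^\omega$. Take countably many names for dense open sets, with support $B$. We may assume that the Borel functions representing them always give dense open sets. Choose $u$ containing $u_j$ for all cells $j\in B$, and one of the sequences for $u$ disjoint from $B$. Work in the subpattern obtained by adding the choices $i_n$, but not their bits, to $\pp(B)$. Here $i_n$ has all bits in its memory.

Fix a strategy for $\pp(B)$. Any one of the dense open sets becomes a Borel function $O(r)$. Given $\sigma_{i_n}$ for $n<k$, we can choose in a Borel way a finite continuation of $\la c_{i_n}:n<k\ra$ whose neighborhood lies in $O(r)$. Off a set of measure $<\eps$, this choice agrees with a continuous function of $r$. So finitely many further prescriptions ensure $P(c\notin O)<\eps$. By the Kuratowski--Ulam theorem, the event $c\notin O$ is negligible.
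\end{proof}

\begin{lemma}\label{l.mad}
For each class $K$, $\BB$ forces that $\{a_\alpha:\alpha\in K\}$ is a mad family of size $|K|$.
\end{lemma}
\begin{proof}
The sets are almost disjoint, and each is infinite for comeagerly many strategies. Let $y$ be a name for a subset of $\omega$ whose support $B$ contains the label of $K$. Fix $\alpha\in K\setminus B$ and $n\in\omega$. Let $E$ be the event that $y$ is infinite, $y$ is almost disjoint from all $a_\beta$ with $\beta\in K\cap B$, and $y\cap a_\alpha\subseteq n$. It suffices to show that $E$ is negligible.

Let $\eps>0$, and let $p$ be a stem over $B\cup\{\alpha\}$ of length $l\geq n$ which mentions $\alpha$. Let $a$ be the union of the $a_\beta$ for the other $\beta\in K$ mentioned by $p$. Let $E_k$ be the event that $y\setminus a$ is infinite and misses $[l,k)$. These events decrease to $\emptyset$. So the restriction of $p$ to $B$ has an extension $q$ over $B$, of some length $l'$, with $q\models P(E_k)\leq\eps$ for some $k\leq l'$. Extend $p$ and $q$ jointly by prescribing $a_\alpha\cap[l,l')=[l,l')\setminus a$. Under this stem $E$ implies $E_k$. Hence densely many stems satisfy $P(E)\leq\eps$.
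\end{proof}

\section{Omitting cardinals}

\begin{prop}\label{p.omit}
If $\theta\leq\mu<\chi$ and $\mu\notin C$, then $\BB$ forces that there is no $\mu$-fence.
\end{prop}

Suppose that $b\in\BB$ is nonzero and forces that the distinct reals $\dot y_\xi$ and the sets $\dot G_\beta$, for $\xi,\beta<\mu$, form a fence. We may assume that the complement of $b$ forces all $\dot G_\beta$ to be empty. We shall find a name which is forced to lie in no $\dot G_\beta$.

A \emph{placement} is an injective $s:\omega\to I$ whose range is a support. Its \emph{shape} records the kind of each $s(n)$, the sort of each cell, and the position of the label of each point. There are at most $\theta$ shapes. Write $\dot y_\xi=f_\xi(x\circ s_\xi)$, with $f_\xi$ Borel and $s_\xi$ a placement. Let $\bigcap_mO_m\subseteq2^\omega\times2^\omega$ be the usual universal $G_\delta$ set, with $O_m$ open and decreasing. Let $\dot G_\beta$ be its section at a real $g_\beta(x\rest B_\beta)$, and put $B^*=\bigcup_\beta B_\beta$, so that $|B^*|\leq\mu$. For fixed $\beta$, the Boolean values of $\dot y_\xi\in\dot G_\beta$ are pairwise disjoint. By the ccc,
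\begin{equation}\label{e.star}
\text{for each $\beta$, all but countably many $\xi$ satisfy }\Vdash f_\xi(x\circ s_\xi)\notin\dot G_\beta.
\end{equation}
Below, a \emph{suitable model} is an elementary submodel $M$ of a large $H(\Theta)$ which has size $\cc$, is closed under $\omega$-sequences, and contains the objects defined up to that point.

\subsection{The case $\mu>\theta$}
Since $C$ is closed under singular limits, there is a regular $\mu'$ with $\theta<\mu'\leq\mu$ and $C\cap[\mu',\mu]=\emptyset$. We keep only $\mu'$ of the names $\dot y_\xi$, indexed by $\xi<\mu'$, all with the same $f_\xi=f$ and the same shape. The first step is the pressing down argument of \cite{ShSp}.

\begin{claim}
Keeping \eqref{e.star}, we may assume that all $s_\xi$ take their values in one set of size $<\mu'$.
\end{claim}
\begin{proof}
Let $Y_\xi$ consist of $\bigcup_{\eta<\xi}\ran s_\eta$ and all classes of size $<\mu'$ whose labels occur there. Then $|Y_\xi|<\mu'$. Fodor's lemma, on the ordinals of cofinality $\omega_1$, gives $Y=Y_\eta$ such that $\ran s_\xi\cap Y_\xi\subseteq Y$ for $\mu'$ many $\xi$. Keep only these $\xi$. The sets $\ran s_\xi\setminus Y$ are now pairwise disjoint. A class with label in $Y$ is either contained in $Y$ or has size $>\mu$.

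Choose $Y'$ of size $<\mu'$, disjoint from $Y\cup B^*$, containing infinitely many cells of each sort in the common shape, infinitely many points of each class of size $>\mu$ with label in $Y$, and infinitely many labels with infinitely many points each. Replace the values of $s_\xi$ outside $Y$ by elements of $Y'$, to get a placement $s'_\xi$ of the same shape. For fixed $\beta$, all but countably many of the sets $\ran s_\xi\setminus Y$ miss $B_\beta$. For such $\xi$ there is a bijective morphism fixing $B_\beta$ and taking $s_\xi$ to $s'_\xi$. So \eqref{e.star} holds for the $s'_\xi$.
\end{proof}

Call a partial function $t$ from $\omega$ to $I$ a \emph{root} if for every countable $B\subseteq I$ there are $\mu'$ many $\xi$ such that
\begin{equation}\label{e.root}
t\subseteq s_\xi,\quad\text{and}\quad s_\xi(k)\notin B\text{ for all }k\notin\dom t.
\end{equation}

\begin{claim}\label{c.roots}
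There is a root. If $t$ is a root, $n\in\omega$ and $F\subseteq I$ is finite, then there is a root $t'\supseteq t$ with $n\subseteq\dom t'$ and $t'(k)\notin F$ for all $k\in n\setminus\dom t$.
\end{claim}
\begin{proof}
We first show that every $t_0$ which is contained in $s_\xi$ for $\mu'$ many $\xi$ extends to a root. Take a suitable model $M$ and $\xi\geq\sup(M\cap\mu')$ with $t_0\subseteq s_\xi$. Then $t_1=s_\xi\cap M$ belongs to $M$ and extends $t_0$. If $t_1$ were not a root, there would be a witness $B\in M$, and $B\subseteq M$. The set of indices satisfying \eqref{e.root} for $t_1$ and $B$ would be bounded by an ordinal in $M\cap\mu'$. But it contains $\xi$.

Taking $t_0=\emptyset$ gives the first assertion. For the second, $\mu'$ many $\xi$ satisfy \eqref{e.root} with $B=F$. By the previous claim, $\mu'$ of them have the same $s_\xi\rest n$. Extend $t\cup(s_\xi\rest n)$ to a root.
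\end{proof}

Closing off, we obtain a countable nonempty set $T$ of roots such that $t'$ in Claim \ref{c.roots} can be found in $T$ whenever $t\in T$ and $F\subseteq Z=\bigcup_{t\in T}\ran t$. The same then holds for all finite $F\subseteq I$. Let $\mathcal T\subseteq T^\omega$ be the Polish space of sequences $t_0\subseteq t_1\subseteq\cdots$ with $n\subseteq\dom t_n$ for all $n$. The union $s$ of such a sequence is a placement of the common shape, since each finite part of $s$ is part of some $s_\xi$. In particular $Z$ is a support.

Choose a point $\alpha$ whose label is outside $B^*\cup Z$, and a continuous open surjection $[\omega]^\omega\to\mathcal T$. Let $\dot s$ name the union of the image of $a_\alpha$. The following claim finishes this case.

\begin{claim}
For every $\beta$, $\Vdash f(x\circ\dot s)\notin\dot G_\beta$.
\end{claim}
\begin{proof}
Let $B=B_\beta\cup Z$. Adding $\alpha$ and its label to $B$ multiplies $\Sigma(\pp(B))$ by $2^\omega$. So we must show, for each $\eps>0$, that
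\begin{equation}\label{e.goal}
P_\sigma(f(x\circ s)\in\dot G_\beta)\leq\eps
\end{equation}
for comeagerly many $(\sigma,\vec t\,)\in\Sigma(\pp(B))\times\mathcal T$, where $s=\bigcup_nt_n$. Consider the basic open set given by a stem $p$ and a finite sequence $t_0,\dots,t_j=t$. Choose $\xi$ satisfying \eqref{e.root} and $\Vdash f(x\circ s_\xi)\notin\dot G_\beta$. There are a stem $q\leq p$ over $B\cup\ran s_\xi$ and $m\in\omega$ with
$$q\models P\big((g_\beta(x\rest B_\beta),f(x\circ s_\xi))\in O_m\big)\leq\eps.$$
Let $F$ be the set mentioned by $q$. Take $n>j$ with $s_\xi^{-1}[F]\subseteq n$, and $t'\in T$ as in Claim \ref{c.roots}.

Let $s$ be the union of any sequence in $\mathcal T$ beginning with $t_0,\dots,t_j,t'$. Define $\pi:B\cup\ran s_\xi\to B$ to be the identity on $B$ and to send $s_\xi(k)$ to $s(k)$. By \eqref{e.root} this is a well-defined morphism. It is injective on $B$ and on $\ran s_\xi$, and by the choice of $t'$ also on $F$. The stem $\pi q$ extends $p$ and does not depend on $s$. By Lemma \ref{l.fold}, \eqref{e.goal} holds for comeagerly many $\sigma\in[\pi q]$. By the Kuratowski--Ulam theorem, it holds on a comeager part of the open set given by $\pi q$ and $t_0,\dots,t_j,t'$.
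\end{proof}

\subsection{The case $\mu=\theta$}
Now $\theta=\nu^+<\min C$, and $\FF$ comes from Lemma \ref{l.family}. If $s_\xi(n)$ is a cell, write $(u^n_\xi,\la v^{n,k}_\xi:k\in\omega\ra)$ for its sort. For $\xi$ of cofinality $\nu$, the sets $u^n_\xi\cap\xi$ are in $\FF$ and have a common bound below $\xi$. By Fodor's lemma and $\nu^{\aleph_0}=\nu$, the following are constant on a stationary set: the function $f_\xi=f$, the shape of $s_\xi$ apart from the sorts, the sets $u^n_\xi\cap\xi=u^n$, and the truth values of all statements $v^{n,k}_\xi\subseteq u^m_\xi$. Choose a subset $D$ of size $\cc^+$ such that $u^n_\xi\subseteq\xi'$ for all $n$ whenever $\xi<\xi'$ are in $D$. Since $\cc^+<\nu$, some $w\in\FF$ contains all $u^n_\xi$ with $\xi\in D$.

Take a suitable model $M$ and $\zeta\in D\setminus M$. Let $t=s_\zeta\cap M$; its range is a support. Let $N$ be the set of $n\notin\dom t$ such that $s_\zeta(n)$ is a cell. For $n\in N$ and $k\in\omega$, let $v^{n,k}$ be the least member of $\FF\cap M$ containing $v^{n,k}_\zeta$. It exists by Lemma \ref{l.family}(1), and $v^{n,k}\subseteq w$. For $m\in N$ put
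$$Z_m=\{(n,k)\in N\times\omega:v^{n,k}_\xi\subseteq u^m_\xi\},$$
which does not depend on $\xi\in D$. Taking $\xi=\zeta$, we see that
\begin{equation}\label{e.Z}
v^{n,k}\subseteq u^m\quad\text{implies}\quad(n,k)\in Z_m.
\end{equation}

\begin{claim}\label{c.limit}
For every support $B$, uncountably many $\xi\in D$ satisfy \eqref{e.root} and the following, for all cells $j\in B$, $n\in N$ and $k\in\omega$:
\begin{enumerate}[(i)]
\item $v^{n,k}_\xi\subseteq u_j$ if and only if $v^{n,k}\subseteq u_j$;
\item $v_{j,k}\subseteq u^n_\xi$ if and only if $v_{j,k}\subseteq u^n$.
\end{enumerate}
\end{claim}
\begin{proof}
For each $n$ the sets $u^n_\xi\setminus u^n$ are pairwise disjoint, so (ii) holds for all but countably many $\xi$. Suppose that for some $B$ only countably many $\xi\in D$ satisfy \eqref{e.root} and (i). Since $t$ and $\la v^{n,k}:n\in N,k\in\omega\ra$ belong to $M$, there is such a $B$ in $M$, and all these $\xi$ are in $M$. But $B\subseteq M$, so $\zeta$ is one of them.
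\end{proof}

We now define the new name. All new indices are chosen distinct and outside $B^*\cup\ran t$. Since all classes have size $>\theta$, we can extend $t$ to an injection $s$ on $\omega\setminus N$ by new points and labels, arranged as in the $s_\xi$. For $m\in N$ choose a new cell $i_m$ with $u_{i_m}=u^m$. Identifying $\omega$ with $\omega\times\omega$, choose a new cell $i^*$ with $u_{i^*}=w$ and $v_{i^*,(n,k)}=v^{n,k}$ for $(n,k)\in N\times\omega$. Fix maps $h_m$ from $\Gamma$ onto the countable sets of continuous functions $2^{Z_m}\to\Lambda$. For $z\in2^{\omega\times\omega}$ define a sequence $x^z$ by
$$x^z_m=\begin{cases}x_{s(m)}&\text{if }m\notin N,\\(0,z(m,\cdot))+h_m(c_{i_m})(z\rest Z_m)&\text{if }m\in N.\end{cases}$$
Let $\dot y$ be $f(x^z)$ for $z=z_{i^*}$. The next claim completes the proof of Proposition \ref{p.omit}.

\begin{claim}
For every $\beta$, $\Vdash\dot y\notin\dot G_\beta$.
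\end{claim}
\begin{proof}
Let $E'$ be the event that $f(x^z)\in\dot G_\beta$ for $z=r_{i^*}$. Since $z_{i^*}$ is a finite modification of $r_{i^*}$, the event $\dot y\in\dot G_\beta$ is covered by countably many images of $E'$ under finite flips of bits. So it suffices to show that $E'$ is negligible.

Let $B=B_\beta\cup\ran t$. By Lemma \ref{l.sub} we may work in the following subpattern $\pp'$. Its points are those of $B\cup\ran s$. Its choices are the cells of $B$ and the $i_m$. Its bits are those of $B$ and the bits $(i^*,(n,k))$ with $n\in N$.

Choose $\xi$ as in Claim \ref{c.limit} such that the event $E$ given by $f(x\circ s_\xi)\in\dot G_\beta$ is negligible. Let $\pp=\pp(B\cup\ran s_\xi)$. Identify the points and bits of the two patterns, by the identity on $B$, by $s(n)\leftrightarrow s_\xi(n)$, and by $(i^*,(n,k))\leftrightarrow(s_\xi(n),k)$. By (i), each cell of $B$ has the same memory in both. Let $Q_m$ be the set of bits $(j,k)$ of $B$ with $v_{j,k}\subseteq u^m$. By (ii), the memory of $s_\xi(m)$ is $Q_m\cup Z_m$. By \eqref{e.Z}, the memory of $i_m$ lies between $Q_m$ and $Q_m\cup Z_m$.

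Define $\Psi:\Sigma(\pp')\to\Sigma(\pp)$ by keeping the data on points and on cells of $B$, and assigning to $s_\xi(m)$ the function
$$r\mapsto h_m(c_{i_m}(r))(r\rest Z_m),$$
where $c_{i_m}(r)$ is the first component of $\sigma_{i_m}(r)$. Every continuous function $2^{Q_m\cup Z_m}\to\Lambda$ has this form, even with $c_{i_m}$ depending only on $Q_m$. So $\Psi$ is the product of an identity map and surjections between discrete sets, and hence is continuous and open. By the definition of $x^z$ we have $P_\sigma(E')=P_{\Psi\sigma}(E)$. Thus $E'$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (1) implies (2). Assume (2). By Corollary \ref{c.nec}, (3) holds in the extension. As cardinals are preserved, it holds in the ground model.

Assume (3) and force with $\BB$, which is ccc. In the extension $\cc\leq\chi$ and $\nonM=\theta\leq\min C$. By Lemma \ref{l.mad} and Proposition \ref{p.omit}, there is a $\kappa$-fence for a cardinal $\kappa\geq\theta$ exactly when $\kappa\in C$. By Proposition \ref{p.fence}, $\spec(\ag)=C$.
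\end{proof}

\section{The assumption on the continuum}

We now show that Martin's axiom gives fences which survive forcing. The proof combines almost disjoint coding with an ultrafilter form of Mycielski's theorem \cite{My} that $\omega^\kappa$ has a closed discrete subset of size $\kappa$ for $\kappa$ below the first weakly inaccessible cardinal.

\begin{lemma}\label{l.MA}
Assume MA, and let $\kappa<\cc$ be an infinite successor cardinal. Let $W$ be a cardinal preserving generic extension of $V$. Suppose that either $V$ has no weakly inaccessible cardinal below $\kappa$, or $W$ is a ccc extension of $L$. Then there is a $\kappa$-fence in $W$.
\end{lemma}
\begin{proof}
Let $V_0$ be $V$ in the first case and $L$ in the second. In $V_0$ choose a transitive $M\prec H(\kappa^+)$ of size $\kappa$ with $\kappa\in M$. Let $\mathcal H$ be the set of functions $\kappa\to\omega$ in $M$. In $V$ take an almost disjoint family $\la a_{h,n}:h\in\mathcal H,n\in\omega\ra$, and let $F_{h,n}$ be the $F_\sigma$ set of all $y\subseteq\omega$ with $y\cap a_{h,n}$ finite. By Solovay's almost disjoint coding under MA (see \cite{Je}), there are reals $y_\alpha$, $\alpha<\kappa$, with
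$$y_\alpha\in F_{h,n}\iff h(\alpha)=n.$$
They are distinct. Let $\mathcal G$ contain the complement of $\bigcup_nF_{h,n}$ for each $h$. Further, whenever a finite intersection of sets $F_{h,n}$ contains at most one $y_\alpha$, write it as a countable union of closed sets and put these into $\mathcal G$. Each member of $\mathcal G$ contains at most one $y_\alpha$. We show that these sets, reinterpreted in $W$, cover $2^\omega$.

Suppose $y\in W$ is not covered. Then $U=\{h^{-1}(n):y\in F_{h,n}\}$ contains a fiber of each $h\in\mathcal H$, and finite intersections of its members have at least two elements. So $U$ is a nonprincipal ultrafilter on $\mathcal P(\kappa)\cap M$. Let $\rho$ be the least ordinal such that some $g:\kappa\to\rho$ in $M$ is constant on no set in $U$. Then $\rho$ is a cardinal, $\omega<\rho\leq\kappa$, and $\{\alpha:g(\alpha)>\eta\}\in U$ for each $\eta<\rho$. Composing $g$ with a map $\rho\to\cf\rho$ with bounded fibers shows that $\rho$ is regular in $V_0$.

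Suppose $\rho=\tau^+$, and take in $M$ a sequence of injections $e_\gamma:\gamma\to\tau$, $\gamma<\rho$. For each $\eta<\rho$, the function $\alpha\mapsto e_{g(\alpha)}(\eta)$ has a constant value $k(\eta)$ on a set in $U$. Then $k:\rho\to\tau$ is an injection in $W$, which is impossible. So $\rho<\kappa$ is weakly inaccessible in $V_0$. This settles the first case.

In the second case $\mathcal P(\rho)^L\subseteq L_\kappa\subseteq M$. The image of $U$ under $g$ is a nonprincipal ultrafilter on $\mathcal P(\rho)^L$ containing a piece of each constructible partition of $\rho$ into fewer than $\rho$ pieces. In $L$, take a name for it and a condition forcing this. The sets which the condition forces out of the ultrafilter form a proper $\rho$-complete ideal containing the singletons, and it is $\sigma$-saturated by the ccc. By Tarski's theorem, a cardinal above $\cc$ carrying such an ideal is measurable (see \cite{Je}). But $L$ has no measurable cardinal.
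\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (1), apply Theorem \ref{main1} to $C=\{\lambda,\lambda^{\aleph_0}\}$. For (2), suppose $\ag=\lambda$ in an extension of the stated kind. There $\nonM\leq\lambda$, and $\nonM$ has uncountable cofinality. So there is a successor cardinal $\kappa$ with $\nonM\leq\kappa<\lambda$. By Lemma \ref{l.MA} and Proposition \ref{p.fence}, $\ag\leq\kappa$, a contradiction.
\end{proof}

Thus for every singular $\lambda$ of countable cofinality in $L$, the usual ccc extension of $L$ satisfying $\mathrm{MA}+\cc=\lambda^+$ has no ccc extension in which $\ag=\lambda$.

\section{Concluding remarks}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion follows from Proposition \ref{p.fence}. If $\min C=\aleph_1=\cc$, then $\theta=\aleph_1$. Infinite mad families are uncountable and give fences, so Lemma \ref{l.mad} and Proposition \ref{p.omit} show that $\BB$ forces $\spec(\mathfrak a)=C$.
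\end{proof}

Over a model of GCH, the set $C=\{\aleph_1,\aleph_\omega,\aleph_{\omega+2}\}$ gives a mad family of size $\aleph_\omega$ and none of size $\aleph_{\omega+1}$. Raghavan asked whether this is consistent. A positive answer was stated in \cite{ShSp}. In \cite{Sch26} it is proved from large cardinals, and the question is listed as open without them.

Our argument says nothing about mad families of size below $\theta$, so it does not cover the case of $\mathfrak a$ in \cite[Theorem 1.2]{FT}, which is Brendle's theorem. Also, by Theorem \ref{main2}, condition (3) of Theorem \ref{main1} is not sufficient in general when $\min C<\cc$. We do not have a characterization of the sets which can be realized in that case.

\end{document}
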